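\documentclass{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Focus}{\ensuremath{\mathsf{Focus}}}
\newcommand{\ru}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Fm}{\mathcal{F}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\claim}[1]{\medskip\noindent\textbf{\underline{Claim #1}:}}
\newcommand{\claimproof}[1]{\smallskip\noindent\textbf{Proof of Claim #1:}}
\newcommand{\claimend}{\hfill$\dashv$\medskip}

\title{A short proof of cut elimination\\ for the alternation-free modal mu-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

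\begin{document}
\maketitle

\begin{abstract}
Afshari and Kloibhofer showed syntactically that cuts can be eliminated from \Focus, a cyclic proof system for the alternation-free modal $\mu$-calculus. We give a short, self-contained proof of their theorem. It rests on one construction, used twice, that rebuilds a cyclic proof one modal rule at a time. Between modal rules the construction remembers only a \emph{set} of annotated formulas, so termination follows by counting. The resulting proof is also free of contractions and is computed in doubly exponential time.
\end{abstract}

\section{Introduction}

The modal $\mu$-calculus \cite{Kozen} adds least and greatest fixpoints to modal logic. Its \emph{alternation-free} fragment, in which fixpoints of opposite kinds do not depend on each other, is large enough to express $\mathsf{PDL}$ and $\mathsf{CTL}$. Marti and Venema \cite{MV} gave this fragment a cyclic proof system, \Focus, whose proofs are finite trees with back edges. They proved it sound and complete without cut by way of tableau games. That route shows that cuts are dispensable, but it retains nothing of a given proof except the validity of its conclusion.

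Cut elimination for non-wellfounded proofs usually pushes a \emph{multicut} upwards forever and then verifies that the limit is a proof \cite{FS,BDS}. Curzi and Leigh \cite{CL} carry out this verification with reducibility candidates, and Bauer and Saurin \cite{BS} treat the full modal $\mu$-calculus by a translation into linear logic. These methods yield infinite trees, which need not be regular. For logics with a single fixpoint modality there are direct arguments by Sierra Miranda and Studer \cite{SS} and, on cyclic proofs, by Afshari and Kloibhofer \cite{AK24}.

The closest work is \cite{AK}, where Afshari and Kloibhofer transform any \Focus-proof into a cut-free \Focus-proof by syntactic means. Their multicuts grow as they move upwards, and contractions spoil the bound on this growth. They therefore need a separate procedure to remove contractions, which terminates by a well-quasi-order argument, and a third procedure, based on the mix rule, for cuts inside cycles.

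In this article we reprove their theorem. The proof has the following features.
\begin{enumerate}
\item \textbf{Brevity.} One lemma replaces the three procedures. There are no reduction rules, normal forms, inversion lemmas or well-quasi-orders.
\item \textbf{Directness.} Finite cyclic proofs are transformed into finite cyclic proofs. Kripke models, games, soundness and completeness are not used.
\item \textbf{Complexity.} The procedure takes doubly exponential time. The bound given in \cite{AK} is of Ackermann type.
\end{enumerate}

The outer organization of the argument is due to \cite{AK24,AK}: induct on the rank of cut formulas, push cuts out of cycles, and resolve a cut at the root by keeping the focus of the premise on the $\mu$-side. Lemmas \ref{lem.classes} and \ref{lem.focus} also have counterparts in \cite{AK}; we prove them here. What is new is that the multicut is replaced by a property of its conclusion, which can be maintained without remembering any cuts. As a result, propositional inferences are rebuilt rather than permuted, while the input proof dictates the modal inferences. Three older ideas enter here. Regarding the cut formulas of a family of sequents as an unsatisfiable set of clauses comes from the CERES method of Baaz and Leitsch \cite{BL}. The saturated sets we use are propositional semi-valuations in the sense of Sch\"utte \cite{Schuette}. Our modal step is a form of the fact that the rules of the logic $\mathsf K$ are Horn clauses closed under resolution, see \cite{SP}.

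\paragraph{Overview of the paper.}
Sections \ref{sec.prelim} and \ref{sec.focus} recall the logic and the proof system. Section \ref{sec.strategy} explains the strategy and sets up the invariant. The Main Lemma is proved in Section \ref{sec.main} and applied in Section \ref{sec.cuts}. Section \ref{sec.theorem} derives the theorem and the complexity bound.

\section{Preliminaries}\label{sec.prelim}

\subsection{The alternation-free modal $\mu$-calculus}

Consider the expressions
\[
\phi ::= p \mid \ol p \mid x \mid \phi\lor\phi \mid \phi\land\phi \mid \Diamond\phi \mid \Box\phi \mid \mu x.\phi \mid \nu x.\phi .
\]
We let $\eta$ range over $\mu,\nu$ and write $\ol\eta$ for the other operator. A \emph{formula} is an expression without free variables such that, in each subexpression $\eta x.\chi$, every free occurrence of $x$ in $\chi$ lies under a modality of $\chi$ (\emph{guardedness}) and under no $\ol\eta$-operator of $\chi$ (\emph{alternation-freeness}). The \emph{negation} $\ol\phi$ exchanges $p$ with $\ol p$, $\lor$ with $\land$, $\Diamond$ with $\Box$ and $\mu$ with $\nu$, and fixes variables.

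Write $\phi\to\psi$ if $\phi$ is a Boolean or modal formula with immediate subformula $\psi$, or if $\phi=\eta x.\chi$ and $\psi$ is its \emph{unfolding} $\chi[\phi/x]$. Formulas are closed under negation and $\to$, and $\phi\to\psi$ implies $\ol\phi\to\ol\psi$. A set of formulas is \emph{stable} if it is finite and closed under negation and $\to$. Since the Fischer--Ladner closure is finite \cite{Kozen}, every finite set of formulas is contained in a stable set.

Literals and modal formulas are \emph{basic}; all other formulas are \emph{compound}. The \emph{weight} $w$ of an expression is $1$ for literals, variables and modal expressions, and otherwise is given by $w(\phi\lor\psi)=w(\phi\land\psi)=w(\phi)+w(\psi)+1$ and $w(\eta x.\chi)=w(\chi)+1$. By guardedness, unfolding lowers the weight by one. Thus every $\to$-step from a compound formula lowers the weight.

\subsection{Classes of formulas}

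A \emph{class} is an equivalence class of formulas under mutual reachability along $\to$.

\begin{lemma}\label{lem.classes}
No class contains both a $\mu$-formula and a $\nu$-formula.
\end{lemma}
\begin{proof}
If $\phi\to\psi$ and $\phi$ is not an $\eta$-formula, then every $\eta$-subexpression of $\psi$ is a subexpression of $\phi$. Indeed, the only nontrivial case is $\phi=\ol\eta x.\chi$, and there the substitution $[\phi/x]$ changes nothing under an $\eta$-operator of $\chi$. So the first $\eta$-formula on a $\to$-path from an $\ol\eta$-formula $\xi$ is a proper subexpression of $\xi$. Running forever around a cycle with fixpoint formulas of both kinds would therefore give ever shorter formulas.
\end{proof}

\begin{lemma}\label{lem.split}
Every nonempty stable set $K$ is a disjoint union $L\cup C\cup\ol C$, where $L$ is stable, $C$ is a class without $\nu$-formulas, and both $L\cup C$ and $L\cup\ol C$ are closed under $\to$.
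\end{lemma}
\begin{proof}
Take a class $C\subseteq K$ that cannot be reached from any other class in $K$. Its negation $\ol C$ is such a class too. By Lemma \ref{lem.classes} one of the two, say $C$, has no $\nu$-formula. If $C=\ol C$, then $C$ contains a cycle through some $\phi$ and $\ol\phi$ but no fixpoint formula. This is impossible, as Boolean and modal steps shorten formulas. Now put $L=K\setminus(C\cup\ol C)$.
\end{proof}

\section{The \Focus{} system}\label{sec.focus}

We use the system exactly as in \cite{AK}. An \emph{annotated formula} $\phi^a$ is either \emph{in focus} ($a=f$) or \emph{out of focus} ($a=u$). A \emph{sequent} is a finite multiset of annotated formulas. It is \emph{plain} if it has no repetitions, and we identify plain sequents with sets. We write $\Sigma^-$ for the set of formulas underlying $\Sigma$, and $\Sigma^a$ for the result of giving all members of $\Sigma$ the annotation $a$. The rules are shown in Figure \ref{fig.rules}.

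\begin{figure}[htb]
\[
\begin{array}{c}
\dfrac{}{p^a,\ol p^{\,b}}\;\ru{Ax}\qquad
\dfrac{\phi^a,\psi^a,\Sigma}{(\phi\lor\psi)^a,\Sigma}\;{\lor}\qquad
\dfrac{\phi^a,\Sigma\qquad\psi^a,\Sigma}{(\phi\land\psi)^a,\Sigma}\;{\land}\qquad
\dfrac{\phi^a,\Sigma}{\Box\phi^a,\Diamond\Sigma}\;\Box
\\[4ex]
\dfrac{\phi[\mu x.\phi/x]^u,\Sigma}{(\mu x.\phi)^a,\Sigma}\;\mu\qquad
\dfrac{\phi[\nu x.\phi/x]^a,\Sigma}{(\nu x.\phi)^a,\Sigma}\;\nu\qquad
\dfrac{\Sigma}{\phi^a,\Sigma}\;\ru w\qquad
\dfrac{\phi^a,\phi^a,\Sigma}{\phi^a,\Sigma}\;\ru c
\\[4ex]
\dfrac{\Sigma}{\Sigma}\;\ru D^\dagger\qquad
\dfrac{\Delta^f,\Sigma}{\Delta^u,\Sigma}\;\ru f\qquad
\dfrac{\Delta^u,\Sigma}{\Delta^f,\Sigma}\;\ru u\qquad
\dfrac{\Sigma_0,\phi^u\qquad\ol\phi^{\,u},\Sigma_1}{\Sigma_0,\Sigma_1}\;\ru{cut}
\end{array}
\]
\caption{The rules of \Focus}\label{fig.rules}
\end{figure}

\begin{definition}[Proof]
A \emph{derivation} is a finite tree built from the rules, in which each instance of \ru D has its own token $\dagger$. The sequent at a node $v$ is $S_v$. A \emph{repeat leaf} $l$ carries the token of a \ru D-node $c(l)$ below it with the same sequent. Its \emph{repeat path}, from $c(l)$ to $l$, is \emph{successful} if it passes through a $\Box$ rule, passes through no \ru f rule, and has a formula in focus in every sequent. A \emph{proof} is a derivation in which each leaf is an axiom or a repeat leaf with a successful repeat path.
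\end{definition}

The \emph{graph} of a proof has an edge from every node to each of its premises, and a \emph{back edge} from every repeat leaf $l$ to $c(l)$. Along an edge from $v$ to $v'$, each formula occurrence at $v'$ other than a cut formula \emph{stems from} an occurrence at $v$ in the evident way. Inspection of the rules shows:
\begin{itemize}
\item[$(*)$] Unless the rule at $v$ is \ru f, an occurrence in focus at $v'$ stems from an occurrence in focus at $v$, and the latter is not the principal formula of a $\mu$ rule.
\end{itemize}

For a stable set $A$, an \emph{$A$-derivation} is a derivation whose cut formulas lie in $A$; if $A=\emptyset$ we also forbid the rule \ru c. We write $\vdash_A\Sigma$ if $\Sigma$ has an $A$-proof. Whenever we assert this, we construct the proof.

A \emph{selection} of a negation-closed set $A$ is a subset of $A$ containing at least one of $\phi,\ol\phi$ for every $\phi\in A$. For stable $A$, any sequent $\Gamma$ has an $A$-derivation from the plain sequents $\Gamma\cup\Lambda^u$, where $\Lambda$ ranges over the selections of $A$. Reading upwards, for each pair $\phi,\ol\phi$ duplicate the context by \ru c and apply \ru{cut}, and finally delete repetitions by \ru w. We call this \emph{cutting on $A$}.

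\section{Cut elimination strategy}\label{sec.strategy}

Fix a stable set $\Fm$ containing all formulas of the proof to be transformed. All sequents below consist of formulas in $\Fm$, so there are $4^{|\Fm|}$ plain sequents. Until the end of Section \ref{sec.cuts}, fix also a nonempty stable $K\subseteq\Fm$, write $K=L\cup C\cup\ol C$ as in Lemma \ref{lem.split}, and put $X=C\cup\ol C$. Our task is to turn $K$-proofs into $L$-proofs.

\subsection{Main ideas}

Suppose $\Gamma$ follows from sequents of a given proof by cuts on formulas in $X$. Then for every selection $V$ of $X$, one of those sequents is contained in $\Gamma,V$. We forget the cuts and keep only this property of $\Gamma$.

The property can be carried across a modal rule. Decompose $\Gamma$ into basic formulas, pick a suitable $V$, and follow the given proof upwards to a $\Box$ rule. If its box formula comes from $\Gamma$, apply the $\Box$ rule to that formula. If it comes from $V$, replace it by the dual diamond formula and try again. Each box formula is discarded at most once, so some attempt succeeds.

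As only a plain sequent is remembered, every branch soon repeats. The repeat is successful as long as we depend on a cycle of the given proof whose focus is not on cut formulas, because that focus is then visible in our own sequents. Once we no longer depend on such a cycle, an induction hypothesis takes over.

\subsection{Clusters and their focus}

A \emph{cluster} of a proof is a strongly connected component of its graph. It is \emph{proper} if it contains an edge.

\begin{lemma}\label{lem.cycles}
Every cycle in the graph of a proof passes through a $\Box$ rule. Every node of a proper cluster has a formula in focus and is not labeled with \ru f.
\end{lemma}
\begin{proof}
It suffices to show that each node $v$ of a cycle lies on a repeat path contained in the cycle. Follow the cycle from $v$. The first edge that does not end strictly above $v$ is a back edge from some $l$ to $c(l)$, and $v$ lies on the repeat path of $l$. The cycle also leads from $c(l)$ to $l$. It thus visits the whole repeat path, since a subtree can only be entered at its root.
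\end{proof}

\begin{lemma}\label{lem.focus}
To the nodes $v$ of a proof we can assign sets $F_v\subseteq S_v^-\setminus C$ such that, for every edge from $v$ to $v'$ within a cluster,
\begin{enumerate}
\item $F_{v'}\neq\emptyset$, and
\item each $\psi\in F_{v'}$ has an occurrence in focus at $v'$ that stems from an occurrence of a member of $F_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Outside proper clusters let $F_v=\emptyset$. Given a proper cluster $R$, consider the classes with a member in focus somewhere in $R$, and choose one, $N$, that is not reachable from any of the others. For $v\in R$ put $F_v=\{\psi\in N\mid\psi^f\in S_v\}$. Item 2 follows from Lemma \ref{lem.cycles}, $(*)$ and the choice of $N$. Item 1 follows from item 2, since every node of $R$ has a path in $R$ to a node whose set is nonempty.

It remains to see that $N\neq C$. Trace an occurrence in focus of a member of $N$ backwards around a cycle, forever. The formula stays in focus and in the finite set $N$. It undergoes infinitely many reversed $\to$-steps, as the cycle contains a $\Box$ rule. Reversed Boolean and modal steps lengthen the formula, so some step is an unfolding. By $(*)$ it unfolds a $\nu$-formula, whence $N\neq C$.
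\end{proof}

\subsection{Supported sequents}

We work in a graph $G$ in which every node $v$ carries the set $F_v$ from Lemma \ref{lem.focus} and a set $Z_v\subseteq X$ of formulas that may be cut away at $v$. There are two settings.
\begin{itemize}
\item[(A)] $G$ is the disjoint union of the graphs of two $L$-proofs $\pi_0$ and $\pi_1$, with $Z_v=C$ on $\pi_0$ and $Z_v=\ol C$ on $\pi_1$.
\item[(B)] $G$ is the graph of a $K$-proof, with $Z_v=X$ everywhere.
\end{itemize}
In both settings $Z_v$ is constant along edges, and by Lemma \ref{lem.split}
\begin{equation}\label{eq.Z}
\text{if $\theta\in Z_v$, $\theta\to\psi$ and $\psi\in X$, then $\psi\in Z_v$.}
\end{equation}

\begin{definition}[Support]
Let $\Gamma$ be a sequent and $V$ a selection of $X$. A node $v$ \emph{covers} $(\Gamma,V)$ if
\[
S_v^-\subseteq\Gamma^-\cup(V\cap Z_v).
\]
A set $U$ of nodes \emph{supports} $\Gamma$ if, for every selection $V$ of $X$, some node in $U$ covers $(\Gamma,V)$.
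\end{definition}

Note that the empty set supports no sequent.

\section{Elimination of cuts from a cluster}\label{sec.main}

This section proves the following lemma, in either setting.

\begin{lemma}[Main Lemma]\label{lem.main}
Let $R$ be a cluster of $G$, and let $U$ be a set of nodes disjoint from $R$ such that no edge leaves $U$ and no edge leaves $U\cup R$. Let $\Sigma$ be a sequent and assume that
\begin{enumerate}
\item[(i)] $\vdash_L\Delta$ for every sequent $\Delta$ supported by $U$;
\item[(ii)] for every selection $V$ of $X$, the pair $(\Sigma,V)$ is covered by a node in $U$, or by a node $v\in R$ with $F_v\subseteq\Sigma^-$.
\end{enumerate}
Then $\vdash_L\Sigma$.
\end{lemma}

Say that $v$ \emph{fits} $(\Gamma,V)$ if $v$ covers $(\Gamma,V)$ and either $v\in U$, or $v\in R$ and $F_v^f\subseteq\Gamma$. Call $\Gamma$ \emph{good} if it is plain, $\Gamma^-$ includes a selection of $L$, and for every selection $V$ of $X$ some node fits $(\Gamma,V)$. We first carry goodness across one modal rule, and then iterate.

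\subsection{One round}

\begin{lemma}\label{lem.round}
Every good sequent $\Gamma$ has an $L$-derivation without \ru f and \ru D, called a \emph{round}, in which each non-axiomatic leaf
\begin{enumerate}
\item lies above a $\Box$ rule,
\item is labeled with a good sequent, and
\item has a formula in focus or is supported by $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Starting from $\Gamma$, apply the rules $\lor,\land,\mu,\nu$ upwards until all formulas are basic. This terminates because the total weight decreases. Close the leaves containing complementary literals by \ru w and \ru{Ax}. Let $\Delta$ be any other leaf, and let $H\supseteq\Gamma$ be the set of annotated formulas on the branch from $\Gamma$ to $\Delta$. Every basic member of $H$ occurs in $\Delta$. For every compound member, $H$ contains the auxiliary formulas of one premise of its rule, with their annotations.

For $E\subseteq K$ we define a set $V_E\subseteq X$. Membership of a formula of $X$ is decided by recursion on weight:
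\begin{itemize}
\item $p\in V_E$ iff $p\in H^-$, and $\ol p\in V_E$ iff $p\notin H^-$;
\item $\Diamond\psi\in V_E$ iff $\psi\in E$, and $\Box\psi\in V_E$ iff $\ol\psi\notin E$;
\item a disjunction is in $V_E$ iff both disjuncts are in $H^-\cup V_E$, a conjunction iff some conjunct is, and a fixpoint formula iff its unfolding is.
\end{itemize}
Then $V_E$ is a selection of $X$, by induction on weight. This is clear for basic formulas. If $\phi\in X$ is compound and $\phi\to\psi$, then $\psi$ or $\ol\psi$ lies in $H^-\cup V_E$: by goodness of $\Gamma$ if $\psi\in L$, and by induction if $\psi\in X$. The last clause then puts $\phi$ or $\ol\phi$ in $V_E$.

\claim{1} For every $E\subseteq K$ we can find a node labeled with $\Box$ that fits $(H,V_E)$.

\claimproof{1}
As $\Gamma$ is good and $\Gamma\subseteq H$, some node fits $(H,V_E)$. We show that a fitting node $v$ not labeled with $\Box$ has an edge to a fitting node $v'$. This suffices, since $G$ is finite and every cycle passes through a $\Box$ rule.

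Put $T=H^-\cup(V_E\cap Z_v)$, so that $S_v^-\subseteq T$. The set $T$ has no complementary literals, so $v$ is not an axiom. We choose $v'$ with $S_{v'}^-\subseteq T$ as follows.
\begin{itemize}
\item Suppose the rule is $\lor,\land,\mu$ or $\nu$, with principal formula $\theta$. Then $T$ contains the auxiliary formulas of some premise. This holds by the construction of $H$ if $\theta\in H^-$, and by the definition of $V_E$ and \eqref{eq.Z} otherwise. If $\theta$ is a conjunction and $\theta^f\in H$, we take a premise whose conjunct occurs in focus in $H$.
\item Suppose the rule is a cut on $\phi$. Either $\phi\in L$, or $\phi\in X=Z_v$. In both cases $\phi$ or $\ol\phi$ is in $T$, and we take the corresponding premise.
\item In all other cases $v$ has a single successor $v'$, and $S_{v'}^-\subseteq S_v^-$.
\end{itemize}
If $v'\in U$ we are done. Otherwise $v'\in R$, hence $v\in R$ and $F_v^f\subseteq H$. By Lemma \ref{lem.focus} and $(*)$, each $\psi\in F_{v'}$ either belongs to $F_v$, or is an auxiliary formula of a rule $\lor$, $\land$ or $\nu$ whose principal formula belongs to $F_v$. In both cases $\psi^f\in H$.
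\claimend

We now choose the modal rule to apply at $\Delta$. Put $E_0=\emptyset$. Given $E_j$, let $v_j$ be the node that Claim 1 provides for $E_j$, let $\Box\gamma_j$ be its unique box formula, and let $u_j$ be its premise. If $\Box\gamma_j\in H^-$, stop and put $m=j$. Otherwise $\Box\gamma_j\in V_{E_j}$, which means that $\ol{\gamma_j}\in K\setminus E_j$, and we put $E_{j+1}=E_j\cup\{\ol{\gamma_j}\}$. The process stops because $K$ is finite.

Choose $b$ with $\Box\gamma_m^b\in H$, taking $b=f$ if possible, and let $\Pi=\{\psi^a\mid\Diamond\psi^a\in H\}$. Extend the derivation at $\Delta$ by weakening to $\Box\gamma_m^b,\Diamond\Pi$, applying $\Box$, and cutting on $L$. Each new leaf has the form
\[
\Gamma'=\{\gamma_m^b\}\cup\Pi\cup\Lambda^u,\qquad\text{with $\Lambda$ a selection of $L$.}
\]

\claim{2} For every selection $V$ of $X$, some $u_j$ fits $(\Gamma',V)$. If this $u_j$ is in $R$, then $\Gamma'$ has a formula in focus.

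\claimproof{2}
The set $W=\Lambda\cup V$ is a selection of $K$. Let $j$ be the least index below $m$ with $\gamma_j\in W$, and let $j=m$ if there is none. Then $E_j=\{\ol{\gamma_i}\mid i<j\}\subseteq W$.

Let $\psi\in S_{u_j}^-$ stem from $\theta\in S_{v_j}^-$, so that $\theta=\Diamond\psi$ or $\theta=\Box\psi=\Box\gamma_j$. If $\theta\in H^-$, then $\theta$ is a diamond formula or $j=m$, and so $\psi\in(\Gamma')^-$. Otherwise $\theta\in V_{E_j}\cap Z_{v_j}$. Then either $\psi\in E_j$, or $\psi=\gamma_j$ and $j<m$; in both cases $\psi\in W$. Hence $\psi\in\Lambda$, or $\psi\in V\cap Z_{u_j}$ by \eqref{eq.Z}. This shows that $u_j$ covers $(\Gamma',V)$.

If $u_j\in U$ we are done. Otherwise $u_j\in R$, hence $v_j\in R$. By Lemma \ref{lem.focus}, $F_{u_j}$ is nonempty, and each $\psi\in F_{u_j}$ stems from some $\theta\in F_{v_j}$. As $v_j$ fits $(H,V_{E_j})$, we have $\theta^f\in H$. If $\theta=\Diamond\psi$, then $\psi^f\in\Pi$. If $\theta=\Box\gamma_j$, then $j=m$ and $b=f$. Thus $\emptyset\neq F_{u_j}^f\subseteq\Gamma'$.
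\claimend

By Claim 2, $\Gamma'$ is good, and if it has no formula in focus then $U$ supports it.
\end{proof}

\subsection{Closing the cycles}

\begin{proof}[Proof of Lemma \ref{lem.main}]
Starting from $\Sigma$, put all formulas in focus by \ru f and cut on $L$. By (ii) the resulting sequents are good. Start a round at each of them, and treat each non-axiomatic leaf of a round by the first applicable case.
\begin{enumerate}
\item If its sequent is supported by $U$, attach the $L$-proof given by (i).
\item If its sequent is that at the root of a round on the same branch, make it a repeat leaf. Insert a \ru D rule at that root unless one is already there.
\item Otherwise start a new round.
\end{enumerate}
The rounds on a branch have distinct plain sequents at their roots. So there are at most $4^{|\Fm|}$ of them, and the construction terminates.

Consider a repeat path created in case 2. It consists of paths through whole rounds, so it passes through a $\Box$ rule and through no \ru f rule. Its last sequent is not supported by $U$, and hence has a formula in focus. By $(*)$, so does every sequent on the path. The path is therefore successful, and we have an $L$-proof of $\Sigma$.
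\end{proof}

\section{Elimination of important and unimportant cuts}\label{sec.cuts}

In the terminology of \cite{AK}, a cut is \emph{unimportant} if it lies on a cycle and \emph{important} otherwise. We first remove an important cut between two $L$-proofs, and then all remaining cuts on $X$. Both times we list the clusters of $G$ as $R_1,\dots,R_k$ so that no edge leaves any of the sets $U_i=R_1\cup\dots\cup R_i$. We then argue by induction on $i$, applying the Main Lemma with $R=R_i$ and $U=U_{i-1}$. The case $U_0=\emptyset$ is vacuous.

\begin{lemma}\label{lem.important}
Let $\phi\in C$. If $\vdash_L\Gamma,\phi^u$ and $\vdash_L\Gamma,\ol\phi^{\,u}$, then $\vdash_L\Gamma$.
\end{lemma}
\begin{proof}
Call the two proofs $\pi_0$ and $\pi_1$, work in setting (A), and list the clusters of $\pi_1$ first. The two roots together support $\Gamma$. So it suffices to show that $\vdash_L\Sigma$ for every $\Sigma$ supported by $U_i$. Condition (i) of the Main Lemma is the induction hypothesis. We check (ii).

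Suppose $R_i$ belongs to $\pi_1$. Then so does $U_i$. As $C$ is a selection of $X$, some $v\in U_i$ covers $(\Sigma,C)$. Since $C\cap Z_v=\emptyset$, we get $F_v\subseteq S_v^-\subseteq\Sigma^-$. This node witnesses (ii) for every $V$.

Suppose $R_i$ belongs to $\pi_0$. If $v\in R_i$ covers $(\Sigma,V)$, then $S_v^-\subseteq\Sigma^-\cup C$, and so $F_v\subseteq S_v^-\setminus C\subseteq\Sigma^-$. Hence (ii) holds because $U_i$ supports $\Sigma$.
\end{proof}

\begin{lemma}\label{lem.unimportant}
If $\vdash_K\Gamma$, then $\vdash_L\Gamma$.
\end{lemma}
\begin{proof}
Work in setting (B) with the given $K$-proof. We show that $\vdash_L\Sigma$ whenever $S_v^-\subseteq\Sigma^-$ for some $v\in U_i$; taking the root for $v$ then gives the lemma. Condition (ii) is witnessed by $v$ for every $V$.

For (i), let $U_{i-1}$ support $\Delta$. For every selection $V$ of $X$ there is a node $v'\in U_{i-1}$ with $S_{v'}^-\subseteq\Delta^-\cup V$, so the induction hypothesis gives $\vdash_L\Delta,V^u$. Removing the pairs $\phi,\ol\phi$ with $\phi\in C$ one at a time by Lemma \ref{lem.important}, we obtain $\vdash_L\Delta$.
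\end{proof}

\section{Cut elimination theorem}\label{sec.theorem}

\begin{theorem}[Cut elimination]\label{thm.main}
Every \Focus-proof $\pi$ can be effectively transformed into a \Focus-proof of the same sequent that contains neither cuts nor contractions.
\end{theorem}
\begin{proof}
Let $\Fm$ be the least stable set containing the formulas of $\pi$. It is nonempty, since every leaf of $\pi$ contains a formula, and so $\pi$ is an $\Fm$-proof. For nonempty stable $K\subseteq\Fm$, Lemma \ref{lem.unimportant} turns a $K$-proof into an $L$-proof with $L\subsetneq K$ stable. After at most $|\Fm|$ steps we reach an $\emptyset$-proof.
\end{proof}

The following supplement is not needed for the theorem. Let $n=|\Fm|$, let $|\pi|$ be the size of $\pi$, and count each member of $\Fm$ as one symbol.

\begin{proposition}
The transformation can be carried out in time $|\pi|^{O(1)}\cdot 2^{2^{O(n)}}$.
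\end{proposition}
\begin{proof}
In each induction of Section \ref{sec.cuts} we keep a table with at most one proof for each plain sequent; other sequents are obtained by weakening. A $\to$-path through compound formulas has no repetitions, so all weights in $\Fm$ are below $2^n$, and a round has height $2^{O(n)}$. One application of the Main Lemma thus builds a \emph{block} of height $2^{O(n)}$ and attaches earlier results at some of its leaves.

Every proof in a table is therefore a tree of blocks, and the subtree at the root of a block is itself a proof. Whenever two blocks on a branch have the same root sequent, we replace the lower of these subproofs by the upper one. This leaves at most $4^n$ blocks on each branch. So all stored proofs have height $2^{O(n)}$ and size $2^{2^{O(n)}}$.

An application of the Main Lemma now takes time polynomial in this size and the size of $G$. For each cluster, Lemma \ref{lem.important} applies the Main Lemma at most $4^n$ times, and Lemma \ref{lem.unimportant} applies the Main Lemma and Lemma \ref{lem.important} at most $2^{O(n)}$ times. Finally, Lemma \ref{lem.unimportant} is used at most $n$ times.
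\end{proof}

\section{Conclusion}

We have obtained cut elimination for \Focus, together with the elimination of contractions, from a single construction on sets of annotated formulas. The transformation is not a sequence of local cut reductions, so our bound says nothing about the length of the reduction sequences in \cite{AK}.

Alternation-freeness was used only to find a class $C$ without $\nu$-formulas, which keeps the sets $F_v$ clear of the cut formulas in Lemma \ref{lem.important}. In the full modal $\mu$-calculus both $C$ and $\ol C$ may contain $\nu$-formulas. We do not know whether the notion of support can be refined to handle that case.

\begin{thebibliography}{99}

\bibitem{AK24} B.~Afshari and J.~Kloibhofer. Cut elimination for cyclic proofs: A case study in temporal logic. arXiv:2405.01935, 2024.

\bibitem{AK} B.~Afshari and J.~Kloibhofer. Cut elimination for the alternation-free modal mu-calculus. arXiv:2510.11293, 2025.

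\bibitem{BL} M.~Baaz and A.~Leitsch. Cut-elimination and redundancy-elimination by resolution. \emph{Journal of Symbolic Computation}, 29(2):149--176, 2000.

\bibitem{BDS} D.~Baelde, A.~Doumane and A.~Saurin. Infinitary proof theory: The multiplicative additive case. In \emph{Computer Science Logic (CSL)}, 2016.

\bibitem{BS} E.~Bauer and A.~Saurin. On the cut-elimination of the modal $\mu$-calculus: Linear logic to the rescue. arXiv:2506.09791, 2025.

\bibitem{CL} G.~Curzi and G.~E.~Leigh. Making progress: Reducibility candidates and cut elimination in the ill-founded realm. arXiv:2602.01299, 2026.

\bibitem{FS} J.~Fortier and L.~Santocanale. Cuts for circular proofs: Semantics and cut-elimination. In \emph{Computer Science Logic (CSL)}, 2013.

\bibitem{Kozen} D.~Kozen. Results on the propositional $\mu$-calculus. \emph{Theoretical Computer Science}, 27:333--354, 1983.

\bibitem{MV} J.~Marti and Y.~Venema. A focus system for the alternation-free $\mu$-calculus. In \emph{TABLEAUX}, pages 371--388. Springer, 2021. Extended version: arXiv:2103.01671.

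\bibitem{SP} L.~Schr\"oder and D.~Pattinson. PSPACE bounds for rank-1 modal logics. \emph{ACM Transactions on Computational Logic}, 10(2), 2009. arXiv:0706.4044.

\bibitem{Schuette} K.~Sch\"utte. Syntactical and semantical properties of simple type theory. \emph{Journal of Symbolic Logic}, 25(4):305--326, 1960.

\bibitem{SS} B.~Sierra Miranda and T.~Studer. Cut elimination for a non-wellfounded system for the master modality. arXiv:2505.02700, 2025.

\end{thebibliography}

\end{document}
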